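\documentclass[11pt,a4paper]{article}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\scM{\mathscr{M}}
\newcommand\scZ{\mathscr{Z}}
\newcommand\scA{\mathscr{A}}
\newcommand\vq{\boldsymbol{q}}
\newcommand\vp{\boldsymbol{p}}
\newcommand\vd{\boldsymbol{d}}
\newcommand\vc{\boldsymbol{c}}
\newcommand\vy{\boldsymbol{y}}
\newcommand\vQ{\boldsymbol{Q}}
\newcommand\vP{\boldsymbol{P}}
\newcommand\vA{\boldsymbol{A}}
\newcommand\vE{\boldsymbol{E}}
\newcommand\vzero{\boldsymbol{0}}
\newcommand\rmd{\mathrm{d}}
\newcommand\rmi{\mathrm{i}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\im{im}
\DeclareMathOperator\diag{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
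\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\LARGE\textbf{Multiple Darboux points and integrability of homogeneous
Hamiltonian systems. Complete list of nongeneric cubic cases with three
degrees of freedom}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1em}

\noindent{\small\textbf{Abstract.}
We study natural Hamiltonian systems with $n$ degrees of freedom and a
homogeneous polynomial potential $V$ of degree $k>2$. For all $n$ and $k$ we
prove that, if $V$ is integrable, then the non-zero solutions of
$V'(\vd)=\vd$ form a smooth manifold. Its dimension at $\vd$ is the
multiplicity of the eigenvalue $1$ of $V''(\vd)$, and it persists in
integrable families. In particular, an integrable potential has no isolated
multiple proper Darboux point. This extends to any number of degrees of
freedom an obstruction found by Combot in the plane.

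For $n=k=3$ we then give necessary and sufficient conditions for the
integrability of a nongeneric potential. This completes the classification
begun by Przybylska and settles the conjectures she left for this case. One of
them concerns a family which is integrable for every eigenvalue in the
Morales--Ramis table, with polynomial first integrals of unbounded degree. The
proofs use no computer calculations.\\
\textbf{MSC numbers:} 37J30, 70H07, 37J35, 34M35.\\
\textbf{Key words:} Integrability, homogeneous potentials, Darboux points,
higher variational equations.}

\section{Introduction}

The systems studied here have the Hamiltonian
\begin{equation}\label{eq:ham}
H=\tfrac12\vp^T\vp+V(\vq),\qquad \vq,\vp\in\C^n,
\end{equation}
with $V$ a homogeneous polynomial of degree $k>2$. Their equations of motion
are
\begin{equation}\label{eq:eqham}
\dot\vq=\vp,\qquad \dot\vp=-V'(\vq).
\end{equation}
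We call $V$ \emph{integrable} if \eqref{eq:eqham} has $n$ functionally
independent commuting first integrals which are meromorphic on $\C^{2n}$. The
problem is to find all integrable potentials for given $n$ and $k$.

For $n=2$ and $k=3$ it was solved by Maciejewski and Przybylska \cite{MP}. For
$n=k=3$ Przybylska found the integrable generic potentials in \cite{P1} and
analysed the nongeneric ones in \cite{P2}. The latter analysis left three
classes undecided:
\begin{itemize}
\item potentials with an isolated multiple non-isotropic proper Darboux point;
\item potentials with an isotropic improper Darboux point at which the Hessian
matrix has rank two;
\item a family $V_\lambda$, which proved integrable for each tested value of
$\lambda$ allowed by the Morales--Ramis theorem.
\end{itemize}
They are the subject of Conjectures 4.1--4.5 in \cite{P2}. Each class involves
infinitely many admissible eigenvalues, so testing them one at a time cannot
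settle it. Later Combot \cite{Co} proved that an integrable planar potential
with a multiple Darboux point is radial. He pointed out that for $n>2$ the
other eigenvalues are unbounded, and he did not treat that case.

This paper has two aims. The first is an obstruction at multiple Darboux
points which holds for all $n$ and $k$ and does not depend on the other
eigenvalues (Theorem~\ref{thm:smooth}). The second is the complete list of
nongeneric integrable potentials for $n=k=3$ (Theorems~\ref{thm:main}
and~\ref{thm:family}). The first result disposes of the first class above, and
its version for families is the main tool for the second class.

Section~\ref{sec:known} fixes the terminology and states the known results
that we use. Section~\ref{sec:n} deals with arbitrary $n$ and $k$.
Section~\ref{sec:three} is devoted to $n=k=3$ and opens with the statement of
the classification. Explicit first integrals for the axially symmetric cases
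are in the Appendix.

\begin{remark}
As in \cite{P1,P2}, potentials $V(\vq)$ and $V(\vA\vq)$ are called
\emph{equivalent} if $\vA\vA^T=\alpha\vE_n$ with $\alpha\neq0$, where $\vE_n$
is the identity matrix. Equivalence preserves integrability.
\end{remark}

\begin{remark}\label{rem:rational}
An integrable potential has $n$ independent commuting \emph{rational} first
integrals. This follows from Lemma~\ref{lem:ziglin} below with weight $2$ for
the coordinates and weight $k$ for the momenta. We therefore work with rational
first integrals.
\end{remark}

\section{Darboux points and known obstructions}\label{sec:known}

A point $[\vd]\in\CP^{n-1}$ is a \emph{Darboux point} of $V$ if $V'(\vd)$ is
proportional to $\vd$. It is \emph{improper} if $V'(\vd)=\vzero$ and
\emph{proper} otherwise. It is \emph{isotropic} if $\vd^T\vd=0$. Each proper
Darboux point has $k-2$ representatives in the set
\[
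\scZ(V):=\{\vd\in\C^n\setminus\{\vzero\}\mid V'(\vd)=\vd\}.
\]
For $\vd\in\scZ(V)$ the number $k-1$ is an eigenvalue of $V''(\vd)$. The point
$[\vd]$ is \emph{multiple} if $1$ is an eigenvalue of $V''(\vd)$, and
\emph{simple} otherwise. A potential is \emph{generic} if it has only simple
proper Darboux points.

Every $\vd\in\scZ(V)$ gives a solution $(\vq,\vp)=(\varphi\vd,\psi\vd)$ of
\eqref{eq:eqham}, where $\dot\varphi=\psi$ and $\dot\psi=-\varphi^{k-1}$. We
take the one with the phase curve
\begin{equation}\label{eq:Gamma}
\Gamma:\quad \psi^2=\frac2k\,(1-\varphi^k),\qquad \rmd t=\frac{\rmd\varphi}{\psi}.
\end{equation}

We need the Morales--Ramis table only for $k=3$. Its six items can be written
together as
\begin{equation}\label{eq:M3}
\scM_3:=\Bigl\{\tfrac32\nu^2-\tfrac1{24}\Bigm|
\nu\in\{\tfrac16,\tfrac15,\tfrac14,\tfrac13,\tfrac25,\tfrac12\}+\Z\Bigr\}.
\end{equation}
The first item corresponds to $\nu\in\frac16+\Z$. It is the set
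\[
\scM_3^1:=\{l(l+1)/6\mid l\in\Z,\ l\geq0,\ l\not\equiv1\bmod 3\}
=\{0,1,2,5,7,\dots\}.
\]
All elements of $\scM_3$ are non-negative, and their denominators in lowest
terms are $1$, $3$, $8$, $96$ or $600$.

\begin{theorem}[Morales-Ruiz and Ramis \cite{MR}, Duval and Maciejewski \cite{DM}]
\label{thm:MR}
Let $V$ be integrable, $k=3$ and $\vd\in\scZ(V)$. Then all eigenvalues of
$V''(\vd)$ lie in $\scM_3$. The Jordan blocks of $V''(\vd)$ with an eigenvalue
in $\scM_3^1$ have size one.
\end{theorem}

\begin{theorem}[Przybylska \cite{P1}; Theorem 2.2 in \cite{P2}]\label{thm:im}
If $V$ is integrable with rational first integrals and $[\vd]$ is an improper
Darboux point, then $V''(\vd)$ is nilpotent.
\end{theorem}

\begin{theorem}[Morales-Ruiz, Ramis and Sim\'o \cite{MRS}]\label{thm:MRS}
Suppose that a holomorphic Hamiltonian system is Liouville integrable with
first integrals meromorphic near a non-equilibrium phase curve. Then for each
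$m\geq1$ the differential Galois group of the variational equation of order
$m$ along this curve has an Abelian identity component.
\end{theorem}

The monodromy of the variational equation of order $m$ along a loop is the
$m$-jet, at the base point, of the flow continued along the loop. These jets
form a subgroup of the Galois group. We use only the following consequence of
Theorem~\ref{thm:MRS}: for each $m$ there is $N\geq1$ such that the $N$-th
powers of any two such jets commute.

The last tool is Ziglin's lemma \cite{Z}. We need it for arbitrary weights, so
we recall the proof. Give the canonical variables integer weights such that the
sum of the weights of $q_i$ and $p_i$ does not depend on $i$. For a polynomial
or a power series $F\neq0$, let $F^\circ$ be its component of lowest weight and
let $\ord F$ be this weight. For quotients put $(F/G)^\circ=F^\circ/G^\circ$
and $\ord(F/G)=\ord F-\ord G$.

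\begin{lemma}\label{lem:ziglin}
If a polynomial Hamiltonian $H$ has $n$ independent commuting rational first
integrals, then so does $H^\circ$. If all weights are positive, it is enough to
assume that the first integrals of $H$ are meromorphic near the origin.
\end{lemma}

\begin{proof}
The Poisson bracket is homogeneous, so $\{F,G\}=0$ implies
$\{F^\circ,G^\circ\}=0$. It remains to make the lowest components of the
integrals $F_1,\dots,F_n$ independent. Give the differential of each variable
the weight of that variable, and put
\[
\delta:=\ord(\rmd F_1\wedge\dots\wedge\rmd F_n)-\sum_i\ord F_i .
\]
This is a non-negative integer, and it is zero exactly when the $F_i^\circ$ are
independent.

If $\delta>0$, take a weighted homogeneous polynomial relation
$R(F_1^\circ,\dots,F_n^\circ)=0$ of least degree, and let $w$ be its weight.
Then $\partial_jR(F_1^\circ,\dots,F_n^\circ)\neq0$ for some $j$. Replace $F_j$
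by $R(F_1,\dots,F_n)$. The order of the $n$-form changes by $w-\ord F_j$, while
the new $F_j$ has order greater than $w$. Hence $\delta$ decreases, and after
finitely many steps it is zero.
\end{proof}

\section{Multiple Darboux points of potentials with $n$ degrees of freedom}
\label{sec:n}

Let $V_\eps\in\C[\eps,\vq]$ be homogeneous of degree $k>2$ in $\vq$. We call it
an \emph{integrable family} if there are $F_1,\dots,F_n\in\C(\eps,\vq,\vp)$
which, for generic $\eps$, are independent commuting first integrals for
$V_\eps$. A single integrable potential is a constant integrable family. We put
\[
W_\eps(\vq):=V_\eps(\vq)-\tfrac12\vq^T\vq ,
\]
so that $\scZ(V_\eps)$ is the set of non-zero critical points of $W_\eps$.

\begin{theorem}\label{thm:smooth}
Let $V_\eps$ be an integrable family and $\vd\in\scZ(V_0)$. Put
$\vA:=V_0''(\vd)-\vE_n$ and $K:=\ker\vA$. Then $\C^n=K\oplus\im\vA$. Moreover,
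there is a holomorphic germ $h:(K\times\C,0)\to(\im\vA,0)$ such that the
solutions $(\vq,\eps)$ of $V'_\eps(\vq)=\vq$ near $(\vd,0)$ are exactly those
with
\begin{equation}\label{eq:graph}
\vq=\vd+\theta+h(\theta,\eps),\qquad\theta\in K .
\end{equation}
\end{theorem}

The point $[\vd]$ may be isotropic, and nothing is assumed about the other
eigenvalues of $V_0''(\vd)$. Before the proof we draw two consequences.

\begin{corollary}\label{cor:simple}
Let $V$ be integrable. Then:
\begin{enumerate}
\item $\scZ(V)$ is smooth, and its dimension at $\vd$ equals the algebraic
multiplicity of the eigenvalue $1$ of $V''(\vd)$;
\item every isolated proper Darboux point of $V$ is simple;
\item $V$ is nongeneric if and only if it has an improper Darboux point.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:smooth} for a constant family, and the
second follows from it. For the third, suppose that $V$ has a multiple proper
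Darboux point. Then the algebraic set $\scZ(V)\cup\{\vzero\}$ has positive
dimension, so it contains a sequence $\vd_j\to\infty$. We have
$\|V'(\vd_j/\|\vd_j\|)\|=\|\vd_j\|^{2-k}\to0$. Hence a limit point of
$\vd_j/\|\vd_j\|$ gives an improper Darboux point.
\end{proof}

\begin{corollary}\label{cor:pert}
If $V_\eps=V_0+\eps^jU+O(\eps^{j+1})$, with $j\geq1$, is an integrable family,
then $U$ is locally constant on $\scZ(V_0)$.
\end{corollary}

\begin{proof}
Let $\vq(\theta,\eps)$ be given by \eqref{eq:graph}. It is a critical point of
$W_\eps$, so $W_\eps(\vq(\theta,\eps))$ does not depend on $\theta$. Neither
does its derivative with respect to $\eps$, which is
\[
(\partial_\eps V_\eps)(\vq(\theta,\eps))
=j\eps^{j-1}U(\vq(\theta,0))+O(\eps^j). \qedhere
\]
\end{proof}

\begin{remark}
The second statement of Corollary~\ref{cor:simple} proves Conjecture~4.3 of
\cite{P2}, and does so for all $n$ and $k$. For $n=2$, a curve of Darboux points
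forces $V$ to be radial, so we recover the polynomial case of Combot's theorem.
The decomposition $\C^n=K\oplus\im\vA$ is known from \cite{DM}.
\end{remark}

\subsection{Pulsating coordinates}

Let $\Gamma^\star$ be the curve \eqref{eq:Gamma} without the points where
$\varphi=0$. As with the pulsating coordinates of celestial mechanics, we set
\begin{equation}\label{eq:puls}
\vq=\varphi\vQ,\qquad \vp=\psi\vQ+\varphi^{-1}\vP .
\end{equation}
This change is linear, invertible and single-valued on $\Gamma^\star$. We have
\[
\dot\vq-\vp=\varphi\dot\vQ-\varphi^{-1}\vP .
\]
When this vanishes, $\dot\vp=-\varphi^{k-1}\vQ+\varphi^{-1}\dot\vP$. Since
$V_\eps'(\vq)=\varphi^{k-1}V_\eps'(\vQ)$, the equations of motion become
\begin{equation}\label{eq:QP}
\rmd\vQ=\vP\,\omega_1,\qquad \rmd\vP=-W_\eps'(\vQ)\,\omega_2,
\qquad\text{where}\quad
\omega_1:=\frac{\rmd t}{\varphi^2},\quad \omega_2:=\varphi^k\rmd t .
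\end{equation}
The solution $(\varphi\vd,\psi\vd)$ becomes the equilibrium $(\vd,\vzero)$.

\begin{lemma}\label{lem:periods}
There are loops $\alpha,\beta$ in $\Gamma^\star$ with a common base point such
that
\[
\Delta:=\int_\alpha\omega_2\int_\beta\omega_1-\int_\beta\omega_2\int_\alpha\omega_1\neq0 .
\]
\end{lemma}

\begin{proof}
Otherwise some non-trivial combination $a\omega_1+b\omega_2$ has no periods.
Its primitive is then a regular function on $\Gamma^\star$. Both forms are odd
under $\psi\mapsto-\psi$, so this primitive can be taken in the form
$\sum_jr_j\varphi^j\psi$, a finite sum over $j\in\Z$. We have
\[
\rmd(\varphi^j\psi)=\frac1k\bigl[2j\varphi^{j-1}-(2j+k)\varphi^{j+k-1}\bigr]\rmd t .
\]
Both exponents on the right are congruent to $j-1$ modulo $k$. Since $k>2$, the
exponents $-2$ and $k$ of $\omega_1$ and $\omega_2$ lie in different classes
modulo $k$. They can come only from $j\equiv-1$ and $j\equiv1$, respectively.
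For such $j$ neither $2j$ nor $2j+k$ vanishes. So a non-zero sum over one of
these two classes has a differential with at least two monomials, the lowest
and the highest. Thus $a=b=0$, a contradiction.
\end{proof}

\subsection{The obstruction along an arc}

The next lemma detects non-commutativity through an iterated integral along a
commutator of loops. Combot used this device in the plane \cite{Co}. Here it is
applied to solutions which start at rest at approximate critical points of
$W_\eps$. With this choice the other eigenvalues do not enter the calculation.

\begin{lemma}\label{lem:arc}
In the setting of Theorem~\ref{thm:smooth}, assume that $\partial_\eps V_\eps=0$
at $\eps=0$. Let $s\mapsto(\vd(s),\eps(s))$ be a holomorphic germ with value
$(\vd,0)$ at $s=0$. If
\[
W'_{\eps(s)}(\vd(s))=s^m\vc+O(s^{m+1}),\qquad m\geq1,\qquad \vA\vc=\vzero,
\]
then $\vc=\vzero$.
\end{lemma}

\begin{proof}
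Regard $\eps$ as a new coordinate with conjugate momentum $p_\eps$. The
Hamiltonian $\frac12\vp^T\vp+V_\eps(\vq)$ then has $n+1$ degrees of freedom.
Its first integrals $F_1,\dots,F_n,\eps$ are independent, and they commute
because none of them contains $p_\eps$. By the assumption on
$\partial_\eps V_\eps$, it has the solution
$(\vq,\vp,\eps,p_\eps)=(\varphi\vd,\psi\vd,0,0)$ with phase curve $\Gamma$.

Take $\alpha,\beta$ from Lemma~\ref{lem:periods}. By Theorem~\ref{thm:MRS},
there is $N\geq1$ such that the flow continued along
\[
\gamma:=\alpha^N\beta^N\alpha^{-N}\beta^{-N}
\]
has the same $m$-jet as the identity. The equations for $(\vq,\vp,\eps)$ do not
involve $p_\eps$. By \eqref{eq:puls}, the same conclusion therefore holds for
\eqref{eq:QP} at the point $(\vQ,\vP,\eps)=(\vd,\vzero,0)$.

Consider the solution of \eqref{eq:QP} with $\eps=\eps(s)$ and initial value
$(\vd(s),\vzero)$. Write $\vQ=\vd(s)+\vy$. For small $s$ this solution exists
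along all of $\gamma$ and is holomorphic in $s$. Its initial value is within
$O(s)$ of the equilibrium, so
\begin{equation}\label{eq:return}
\vy=O(s^{m+1})\quad\text{at the end of }\gamma .
\end{equation}
On the other hand, $\rmd\vy=\vP\omega_1$ and
\[
\rmd\vP=-\bigl[s^m\vc+\vA\vy+O\bigl(|s|^{m+1}+|s|\,\|\vy\|+\|\vy\|^2\bigr)\bigr]\omega_2 .
\]
Expand $(\vy,\vP)=\sum_{j\geq1}s^j(\vy_j,\vP_j)$. All coefficients vanish at the
start of $\gamma$. By induction on $j$, those with $j<m$ satisfy a homogeneous
linear system, and so they vanish identically. For $j=m$ we get
\[
\rmd\vy_m=\vP_m\,\omega_1,\qquad \rmd\vP_m=-(\vc+\vA\vy_m)\,\omega_2 .
\]
Because $\vA\vc=\vzero$, the solution is
\[
\vP_m=-\vc\int\omega_2,\qquad \vy_m=-\vc\int\Bigl(\int\omega_2\Bigr)\omega_1 .
\]
Let $J(\gamma)$ denote the last iterated integral taken along $\gamma$. For a
product of two loops,
\[
J(\gamma_1\gamma_2)=J(\gamma_1)+J(\gamma_2)+\int_{\gamma_1}\omega_2\int_{\gamma_2}\omega_1 .
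\]
For our commutator this gives $J(\gamma)=N^2\Delta$. So $\vy_m=-N^2\Delta\,\vc$
at the end of $\gamma$, and \eqref{eq:return} yields $\vc=\vzero$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

The family $V_{\eps^2}$ is integrable and satisfies the extra assumption of
Lemma~\ref{lem:arc}. We apply the lemma to it twice.

First let $\vA^2\boldsymbol{b}=\vzero$. For $\vd(s)=\vd+s\boldsymbol{b}$,
$\eps(s)=0$ and $m=1$ we have $\vc=\vA\boldsymbol{b}$, so the lemma gives
$\vA\boldsymbol{b}=\vzero$. Thus $\ker\vA^2=\ker\vA$. This means that
$\C^n=K\oplus\im\vA$ and that $\vA$ is invertible on $\im\vA$.

Let $\Pi$ be the projection onto $\im\vA$ along $K$. By the implicit function
theorem, the equation $\Pi W'_\eps(\vd+\theta+w)=\vzero$, with $\theta\in K$ and
$w\in\im\vA$, has a unique local solution $w=h(\theta,\eps)$. The germ
\[
g(\theta,\eps):=W'_\eps\bigl(\vd+\theta+h(\theta,\eps)\bigr)
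\]
takes values in $K$ and vanishes at the origin. We must show that $g\equiv0$.

If not, then $g(\theta,\eps^2)$ is not identically zero on some line
$(\theta,\eps)=s(\theta_0,\eps_0)$. On this line it equals $s^m\vc+O(s^{m+1})$
with $m\geq1$ and $\vzero\neq\vc\in K$. This contradicts Lemma~\ref{lem:arc}.
\qed

\section{Nongeneric integrable cubic potentials with three degrees of freedom}
\label{sec:three}

From now on $n=k=3$. We use the coordinates
\[
u=\tfrac12(q_2-\rmi q_3),\qquad v=q_2+\rmi q_3,\qquad x=q_1 ,
\]
in which $\vq^T\vq=2uv+x^2$ and $H=p_up_v+\frac12p_x^2+V$. Points are written as
$(u,v,x)$. The gradient and the Hessian operator are
\begin{equation}\label{eq:hess}
V'=(V_v,V_u,V_x),\qquad
V''=\begin{bmatrix}
V_{uv}&V_{vv}&V_{vx}\\ V_{uu}&V_{uv}&V_{ux}\\ V_{ux}&V_{vx}&V_{xx}
\end{bmatrix}.
\end{equation}

\begin{theorem}\label{thm:main}
A non-zero nongeneric homogeneous cubic potential with three degrees of freedom
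is integrable if and only if it is equivalent to one of the following:
\begin{enumerate}
\item[\rm(I)] an integrable potential $V(u,v)$ with two degrees of freedom;
\item[\rm(II)] $\frac13x^3+u^2(av+bu)$, with $a,b\in\C$;
\item[\rm(III)] $u^2x$;
\item[\rm(IV)] $u^2v+\frac{\lambda}{2}ux^2+fu^3$, with $\lambda\in\scM_3$ and $f\in\C$;
\item[\rm(V)] $\frac13x^3+\lambda uvx$, with $\lambda\in\{\frac18,\frac13,2\}$.
\end{enumerate}
The potentials {\rm(II)--(V)} are integrable with polynomial first integrals.
\end{theorem}

The potentials of type (I) are listed in \cite{MP}. The potential $V_\lambda$ of
\cite{P2}, which has parameters $a_4$ and $a_5$ there, reads in our coordinates
\begin{equation}\label{eq:family}
V=u^2v+\tfrac{\lambda}{2}ux^2+eu^2x+fu^3,\qquad e=4a_4,\quad f=8a_5-2 .
\end{equation}
The following theorem proves Conjecture~4.1 of \cite{P2}. It also covers the
value $\lambda=1$, for which the subfamily $e=0$ was already known to be
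integrable \cite{P2}.

\begin{theorem}\label{thm:family}
For the potential \eqref{eq:family} the following holds.
\begin{enumerate}
\item It is integrable if and only if either $\lambda\in\scM_3\setminus\{1\}$,
or $\lambda=1$ and $e=0$. It then has three independent commuting polynomial
first integrals, two of which are $H$ and $I_0=\frac12p_v^2+\frac13u^3$.
\item If $\lambda\in\scM_3\setminus\scM_3^1$, then it has four independent
polynomial first integrals, three of which commute.
\item For each $N$ there are only finitely many $\lambda$ for which, for some
$e$ and $f$, it has three independent commuting polynomial first integrals of
degree at most $N$ in the momenta.
\end{enumerate}
\end{theorem}

By Corollary~\ref{cor:simple}, a nongeneric integrable potential has an improper
Darboux point. So, instead of the five cases of \cite{P2}, we have only two. In
neither of them do we assume that the proper Darboux points are simple or
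isolated.
\begin{description}
\item[Case A.] $V$ has an improper Darboux point, but no isotropic improper one.
\item[Case B.] $V$ has an isotropic improper Darboux point.
\end{description}
The necessity in Theorem~\ref{thm:main} is proved in Sections~\ref{sec:A}
and~\ref{sec:B}, and the sufficiency in Section~\ref{sec:suff}. A lemma needed
in Case A is postponed to Section~\ref{sec:fourth}.

\subsection{Two reductions}

Write a non-zero cubic as $V=\sum_{j\geq j_0}V^{(j)}$ with $V^{(j_0)}\neq0$,
where $V^{(j)}$ collects the monomials $u^av^bx^c$ with $a-b=j$. We call
$V^{(j_0)}$ the \emph{initial part} of $V$.

\begin{lemma}\label{lem:initial}
If $V$ is integrable, then its initial part $V^{(j_0)}$ is integrable. The next
non-zero component of $V$, if there is one, is locally constant on
$\scZ(V^{(j_0)})$.
\end{lemma}

\begin{proof}
Give $u,p_v$ the weight $1-j_0$, give $v,p_u$ the weight $-1-j_0$, and give
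$x,p_x$ the weight $-j_0$. The kinetic energy has weight $-2j_0$, and $V^{(j)}$
has weight $j-3j_0$. So the first claim follows from Lemma~\ref{lem:ziglin}.

For the second claim put
\[
V_\eps:=\eps^{-j_0}V(\eps u,\eps^{-1}v,x)=\sum_j\eps^{j-j_0}V^{(j)} .
\]
Apply the map $(u,v,x)\mapsto\eps^{-j_0}(\eps u,\eps^{-1}v,x)$ to positions and
velocities. It takes solutions for $V_\eps$ to solutions for $V$, and it
multiplies the symplectic form by a constant. Thus $V_\eps$ is an integrable
family, and Corollary~\ref{cor:pert} applies.
\end{proof}

\begin{lemma}\label{lem:idle}
Let $\widetilde H(u,v,p_u,p_v)$ be a non-constant polynomial. Suppose that, as a
Hamiltonian on $\C^6$, it has three independent commuting rational first
integrals. Then on $\C^4$ it has a rational first integral independent of
$\widetilde H$.
\end{lemma}

\begin{proof}
Fixing generic values of $x$ and $p_x$ in the three integrals gives first
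integrals on $\C^4$. Suppose that these always depend on $\widetilde H$. Then
the differentials of the three integrals lie in the span of $\rmd\widetilde H$,
$\rmd x$ and $\rmd p_x$, and so they generate it. This is impossible for
commuting functions, because $\{x,p_x\}=1$.
\end{proof}

\subsection{Case A}\label{sec:A}

Let $V$ be integrable, and place the improper Darboux point at $(0,0,1)$. Then
\[
V=x(c_1u^2+c_2uv+c_3v^2)+V_3(u,v).
\]
By Theorem~\ref{thm:im} and \eqref{eq:hess}, the matrix
$\left[\begin{smallmatrix}c_2&2c_3\\2c_1&c_2\end{smallmatrix}\right]$ is
nilpotent. Hence $c_2=c_1c_3=0$.

Suppose that $c_1=c_3=0$. Use Lemma~\ref{lem:ziglin} with weight $-1$ for $x$,
weight $1$ for $p_x$, and weight $0$ for the other variables. Then
$H^\circ=p_up_v+V_3$, and Lemma~\ref{lem:idle} shows that $V$ is of type (I).

Otherwise we interchange $u$ and $v$ if necessary and apply
$(u,v)\mapsto(\mu u,\mu^{-1}v)$. This gives
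\begin{equation}\label{eq:VA}
V=xu^2+b_0v^3+b_1uv^2+b_2u^2v+b_3u^3 .
\end{equation}
Here $(b_0,b_1)\neq(0,0)$, since otherwise $(0,1,0)$ would be an isotropic
improper Darboux point. The next lemma therefore finishes Case A.

\begin{lemma}\label{lem:A}
If $(b_0,b_1)\neq(0,0)$, then the potential \eqref{eq:VA} is not integrable.
\end{lemma}

\begin{proof}
Suppose that it is integrable.

\emph{Let $b_0\neq0$.} Give the canonical variables $u,v,x-1$ the weights
$6,4,1$, and give $p_u,p_v,p_x$ the weights $5,7,10$. The terms $(x-1)u^2$,
$uv^2$, $u^2v$, $u^3$ and $p_x^2$ have weights $13$, $14$, $16$, $18$ and $20$.
So the lowest component of $H$ has weight $12$ and equals
\[
\widetilde H=p_up_v+u^2+b_0v^3 .
\]
By Lemmas~\ref{lem:ziglin} and~\ref{lem:idle}, $\widetilde H$ has an additional
rational first integral on $\C^4$. Its equations are $\ddot v=-2u$ and
$\ddot u=-3b_0v^2$. The function $y=6b_0v$ and its first three derivatives are
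linear coordinates on $\C^4$, and $y^{(4)}=y^2$. By Lemma~\ref{lem:fourth}
below, this equation does not have two independent rational first integrals.
This is a contradiction.

\emph{Let $b_0=0$ and $b_1\neq0$.} The point $(0,1/b_1,0)$ lies in $\scZ(V)$,
and there
\[
V''=\begin{bmatrix}2&0&0\\2b_2/b_1&2&0\\0&0&0\end{bmatrix}.
\]
Since $2\in\scM_3^1$, Theorem~\ref{thm:MR} gives $b_2=0$. Now let $u$ be a root
of $2u^3+3b_3u^2=1/(4b_1)$; note that $u\neq0$. Then
$(u,1/(2b_1),u^2)\in\scZ(V)$, and at this point
\[
V''=\begin{bmatrix}1&2b_1u&0\\2u^2+6b_3u&1&2u\\2u&0&0\end{bmatrix}.
\]
The trace is $2$ and the determinant is $8b_1u^3\neq0$. One eigenvalue is $2$,
so the other two are non-zero and opposite. They cannot both lie in $\scM_3$,
which contradicts Theorem~\ref{thm:MR}.
\end{proof}

\subsection{Case B}\label{sec:B}

Let $V$ be integrable, and place the isotropic improper Darboux point at
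$\vd_0=(0,1,0)$. Then $V$ does not contain $v^3$, $v^2u$ or $v^2x$. The trace of
$V''(\vd_0)$ is twice the coefficient of $vx^2$, so this coefficient vanishes by
Theorem~\ref{thm:im}. Thus
\begin{equation}\label{eq:VB}
V=(a_1x^3+a_2uvx)+(a_3u^2v+a_4ux^2)+a_5u^2x+a_6u^3 .
\end{equation}
The four groups of terms are $V^{(0)},\dots,V^{(3)}$. The rank of $V''(\vd_0)$
is two exactly when $a_2\neq0$.

The orthogonal substitution
\begin{equation}\label{eq:null}
(u,v,x)\mapsto\bigl(u,\;v-sx-\tfrac12s^2u,\;x+su\bigr)
\end{equation}
preserves the form \eqref{eq:VB} and the initial coefficients $a_1,a_2$. We use
the following three rules:
\begin{equation}\label{eq:rules}
\begin{aligned}
a_4&\mapsto a_4+(3a_1-a_2)s &&\text{in all cases},\\
a_5&\mapsto a_5+(2a_4-a_3)s &&\text{if } a_1=a_2=0,\\
a_6&\mapsto a_6+a_5s &&\text{if } a_1=a_2=a_3=a_4=0 .
\end{aligned}
\end{equation}
In the second case $a_3$ and $a_4$ do not change.

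\subsubsection{Hessian of rank two}

\begin{lemma}\label{lem:rank2}
If the potential \eqref{eq:VB} with $a_2\neq0$ is integrable, then it is
equivalent to one of type {\rm(V)}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:initial}, $V^{(0)}=a_1x^3+a_2uvx$ is integrable. If $a_1=0$,
then $(0,0,1)$ is an improper Darboux point of $V^{(0)}$ with Hessian
$\diag(a_2,a_2,0)$, contrary to Theorem~\ref{thm:im}. So we may rescale and
assume that
\[
V^{(0)}=\tfrac13x^3+\lambda uvx,\qquad\lambda\neq0 .
\]
The set $\scZ(V^{(0)})$ consists of the point $(0,0,1)$ and the conic
\[
C:\quad x=\frac1\lambda,\qquad uv=\frac{\lambda-1}{\lambda^3}.
\]
For $\lambda=1$ it is a pair of crossing lines. Corollary~\ref{cor:simple}
excludes this, so $\lambda\neq1$.

At $(0,0,1)$ the Hessian of $V^{(0)}$ has eigenvalues $\lambda,\lambda,2$. On
$C$ it has the eigenvalue $2$ and the eigenvalue $1$, the latter along the
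tangent to $C$. Its trace there is $2+2/\lambda$, so the third eigenvalue is
$\widehat\lambda=2/\lambda-1$. Both $\lambda$ and $\widehat\lambda$ lie in
$\scM_3$, and in particular $0<\lambda\leq2$. By \eqref{eq:M3}, $\lambda$ is
one of
\[
\frac{11}{600},\ \frac5{96},\ \frac18,\ \frac{119}{600},\ \frac13,\
\frac{299}{600},\ \frac58,\ \frac{77}{96},\ \frac{551}{600},\ 2 .
\]
The corresponding denominators of $\widehat\lambda$ are
$11,5,1,119,1,299,5,77,551,1$. Hence $\lambda\in\{\frac18,\frac13,2\}$.

As $3a_1-a_2=1-\lambda\neq0$, the first rule in \eqref{eq:rules} lets us assume
that $a_4=0$. If now $V\neq V^{(0)}$, then the next non-zero component of $V$
is a multiple of $u^2v$, $u^2x$ or $u^3$. On $C$ both $uv$ and $x$ are non-zero
constants. So this component restricts to a non-zero multiple of $u$, $u^2$ or
$u^3$, which is not locally constant on $C$. This contradicts
Lemma~\ref{lem:initial}. Thus $V=V^{(0)}$.
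\end{proof}

The potentials (V) have infinitely many proper Darboux points.
Lemma~\ref{lem:rank2} therefore proves Conjecture~4.2 of \cite{P2}, together
with its special cases, Conjectures~4.4 and~4.5.

\subsubsection{Hessian of rank at most one}\label{sec:rank1}

Now $a_2=0$, and there are three possibilities. The first was also treated in
\cite{P2}.

\paragraph{The case $a_1\neq0$.}
We can assume that $a_1=\frac13$ and, by \eqref{eq:rules}, that $a_4=0$. Then
$(0,0,1)\in\scZ(V)$, and at this point
\[
V''=\begin{bmatrix}0&0&0\\2a_5&0&0\\0&0&2\end{bmatrix}.
\]
Since $0\in\scM_3^1$, Theorem~\ref{thm:MR} gives $a_5=0$. So $V$ is of type (II).

\paragraph{The case $a_1=a_3=0$.}
If $a_4\neq0$, then the initial part is $a_4ux^2$. It has the improper Darboux
point $(1,0,0)$ with Hessian $\diag(0,0,2a_4)$. This contradicts
Lemma~\ref{lem:initial} and Theorem~\ref{thm:im}. So $V=u^2(a_5x+a_6u)$. If
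$a_5\neq0$, we remove $a_6$ by \eqref{eq:rules} and obtain type (III). If
$a_5=0$, then $V$ is a multiple of $u^3$. It has the planar first integral
$p_v$ and is of type (I).

\paragraph{The case $a_1=0$, $a_3\neq0$.}
After rescaling, $V$ has the form \eqref{eq:family}. If $\lambda\neq1$, the
second rule in \eqref{eq:rules} lets us assume that $e=0$. If $\lambda=1$, then
$\scZ(V^{(1)})$ is the parabola $u=1$, $v=-\frac12x^2$. By
Lemma~\ref{lem:initial}, the component $V^{(2)}=eu^2x$ is constant on it, so
again $e=0$. Finally, for $e=0$ the point $(1,-3f,0)$ lies in $\scZ(V)$, and
$\lambda$ is an eigenvalue of the Hessian there. Hence $\lambda\in\scM_3$, and
$V$ is of type (IV).

\medskip
This proves the necessity in Theorem~\ref{thm:main} and in the first statement
of Theorem~\ref{thm:family}.

\subsection{Existence of first integrals}\label{sec:suff}

For types (I)--(III) the following functions, together with $H$, are
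independent and commute:
\begin{itemize}
\item[(I)] $p_x$ and the additional first integral of the planar system;
\item[(II)] $\frac12p_x^2+\frac13x^3$ and $\frac12p_v^2+\frac a3u^3$;
\item[(III)] $p_v$ and $3p_vp_x+u^3$.
\end{itemize}
Type (V) is treated in the Appendix. Type (IV) is covered by the following
proof, which completes Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
The substitution \eqref{eq:null} does not change $u$ or $p_v=\dot u$. So in the
first two statements we may assume that $e=0$. The time derivative then
preserves the algebra $\scA:=\C[u,p_v,x,p_x]$ and acts on it as
\[
D=p_v\partial_u-u^2\partial_{p_v}+p_x\partial_x-\lambda ux\,\partial_{p_x}.
\]
The first integral $I_0$ commutes with every element of $\scA$. Moreover, $H$
depends on $p_u$, while elements of $\scA$ do not. So it suffices to find
$F\in\scA$ with $DF=0$ which depends on $(x,p_x)$. For the second statement we
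need two such polynomials with $\partial(F_1,F_2)/\partial(x,p_x)\neq0$. Give
$u,p_v,x,p_x$ the weights $2,3,0,1$. Then $D$ raises the weight by one, and
$I_0$ has weight six.

\emph{Let $\lambda=l(l+1)/6\in\scM_3^1$.} Let $B_l$ be the space of polynomials
in $u,p_v$ of weight $l$, with $B_l=0$ for $l<0$. Put $T:=D^2+\lambda u$. The
curve $I_0=0$ is parametrised by the solution $u=-6t^{-2}$, $p_v=12t^{-3}$. On
it each $y\in B_l$ equals $ct^{-l}$ for some constant $c$, and so
\[
Ty=c\,\bigl(l(l+1)-6\lambda\bigr)t^{-l-2}=0
\]
there. As $I_0$ is irreducible, $T$ maps $B_l$ into $I_0B_{l-4}$. Now
\[
\sum_l(\dim B_l-\dim B_{l-4})z^l=\frac{1-z^4}{(1-z^2)(1-z^3)}=\frac{1+z^2}{1-z^3}.
\]
For $l\not\equiv1\bmod3$ the coefficient of $z^l$ is one. Hence $Ty=0$ for some
non-zero $y\in B_l$. The polynomial $F=yp_x-xDy$ satisfies $DF=-xTy=0$.

\emph{Let $\lambda=\frac32\nu^2-\frac1{24}\in\scM_3\setminus\scM_3^1$.} The
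level $3I_0=1$ in the $(u,p_v)$-plane is the curve $\Gamma$ for $k=3$. Over it
$x$ satisfies $\ddot x+\lambda ux=0$. Yoshida's substitution $z=u^3$ \cite{Y2}
turns this into the hypergeometric equation
\[
z(1-z)x''+\bigl(\tfrac23-\tfrac76z\bigr)x'+\tfrac\lambda6x=0 .
\]
Its exponent differences are $\frac13$, $\frac12$ and $\nu$. Modulo $\Z$, the
number $\nu$ is $\frac12$, $\frac13$, $\frac14$, $\frac15$ or $\frac25$. These
five triples are in the Schwarz list \cite{S}, and integer shifts are
unrestricted because one entry is $\frac12$. So all solutions are algebraic,
and the monodromy group $G$ over $\Gamma$ is finite.

Let $\Phi$ be a fundamental matrix for $(x,p_x)$ with $\det\Phi=1$, and let $J$
be a $G$-invariant polynomial on $\C^2$. Then $J(\Phi^{-1}(x,p_x)^T)$ is
constant along solutions. It is a polynomial in $x,p_x$ whose coefficients are
algebraic, single-valued and holomorphic on $\Gamma$, hence regular on
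$\Gamma$. So it is the restriction to $3I_0=1$ of some $F\in\scA$, and $DF$
vanishes on this level.

Split $F$ into six parts according to the weight modulo six. The ideal
$(3I_0-1)$ is homogeneous for this grading, so $D$ of each part also vanishes on
the level. Multiply the terms of each part by powers of $3I_0$ to make that part
homogeneous. This changes neither the part nor its derivative on the level. The
derivative is now homogeneous and vanishes for $3I_0=1$. By scaling it vanishes
wherever $I_0\neq0$, and hence identically. The sum of the six new parts is a
first integral in $\scA$ with the same restriction as $F$. The finite group $G$
has two algebraically independent invariants, and they give the required $F_1$
and $F_2$. The first two statements are proved.

For the third statement, give weight $2$ to the coordinates and weight $3$ to
the momenta. The homogeneous components of a polynomial first integral are
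first integrals. Let such a component have degree $j\leq N$ in the momenta. Its
part of degree $j$ is a first integral of the free motion, that is, a Killing
tensor of flat space, so it has degree at most $j$ in the coordinates. The
weight of the component is therefore at most $5N$.

Thus all polynomial first integrals of degree at most $N$ in the momenta lie in
one finite-dimensional space, independent of $\lambda,e,f$. The requirement that
three elements of this space be independent commuting first integrals is a
constructible condition on them and on $\lambda,e,f$. By Chevalley's theorem,
the values of $\lambda$ which occur form a constructible subset of $\C$. This
subset lies in the countable set $\scM_3$, so it is finite.
\end{proof}

\subsection{The equation $y^{(4)}=y^2$}\label{sec:fourth}

It remains to prove the lemma used in Case A. With $y_j:=y^{(j)}$, the equation
is given by the vector field
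\[
D=y_1\partial_{y_0}+y_2\partial_{y_1}+y_3\partial_{y_2}+y_0^2\partial_{y_3},
\]
which has the first integral $h=y_1y_3-\frac12y_2^2-\frac13y_0^3$. The proof
combines two classical ideas. One is Yoshida's relation between the weights of
first integrals and the Kovalevskaya exponents \cite{Y1}. The other is
Jouanolou's way of fixing the degree of an invariant curve from local data
\cite{J}.

\begin{lemma}\label{lem:fourth}
Every rational first integral of $D$ is a rational function of $h$.
\end{lemma}

\begin{proof}
Give $y_j$ the weight $4+j$. Then $D$ raises the weight by one, and $h$ has
weight $12$.

\emph{Reduction to an irreducible polynomial.} Let a non-zero polynomial $F$
satisfy $DF=\kappa F$ with a polynomial $\kappa$. The highest weight in
$\kappa$ is at most one, so $\kappa$ is constant. Comparing the lowest
components gives $\kappa=0$. Hence the numerator and the denominator of a
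rational first integral in lowest terms are first integrals, and so are their
homogeneous components. If the lemma is false, there is therefore a homogeneous
polynomial first integral $F$ of positive weight which is not divisible by $h$.

The ring $R:=\C[y_0,\dots,y_3]/(h)$ is factorial by Nagata's criterion. Indeed,
$y_1$ is prime in $R$ because $\frac12y_2^2+\frac13y_0^3$ is irreducible, and
$R[y_1^{-1}]=\C[y_0,y_1^{\pm1},y_2]$ is factorial. Let $G$ be an irreducible
factor of $F$ in $R$. It is homogeneous of some weight $w>0$, and $DF=0$ implies
that $G$ divides $DG$. As $R$ has no non-zero elements of weight one, $DG=0$ in
$R$.

\emph{The weight of $G$.} Let $E=\sum_j(4+j)y_j\partial_{y_j}$ and $Y=D+E$. Then
\[
[Y,D]=D,\qquad Yh=12h,\qquad YG=wG\ \text{ in }R .
\]
The field $Y$ vanishes at $\vc=840\,(1,-4,20,-120)$. The characteristic
polynomial of its linear part at $\vc$ is
\[
(r-4)(r-5)(r-6)(r-7)-1680=(r+1)(r-12)(r^2-11r+70).
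\]
Its roots are $-1$, $12$ and $r_\pm=\frac12(11\pm\rmi\sqrt{159})$.

From $Yh=12h$ we get $h(\vc)=0$. Also $\rmd h(\vc)\neq0$ and $D(\vc)\neq0$. So
near $\vc$ the orbits of $D$ on $\{h=0\}$ form a smooth surface $S$. The
function $G$ descends to a non-zero holomorphic function on $S$, and the field
$Y$ descends to $S$ because $[Y,D]=D$. The eigenvalue $12$ belongs to the
direction normal to $\{h=0\}$, and $-1$ belongs to the direction $D(\vc)$. Hence
the eigenvalues of $Y$ on $S$ are $r_\pm$.

These eigenvalues have equal positive real parts. They are thus non-resonant
and lie in the Poincar\'e domain. By Poincar\'e's linearisation theorem,
$Y=r_+\xi\partial_\xi+r_-\eta\partial_\eta$ in suitable holomorphic coordinates
on $S$. A monomial $\xi^a\eta^b$ can occur in $G$ only if $ar_++br_-=w$, that
is, only if $a=b$ and $w=11a$. So $G$ is a non-zero multiple of $(\xi\eta)^a$
with $a\geq1$. Since $G$ is prime in $R$, its zero scheme is reduced, and so is
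the analytic germ of this scheme at $\vc$. Therefore $a=1$ and $w=11$.

\emph{Conclusion.} The only monomials of weight $11$ are $y_0y_3$ and $y_1y_2$.
So $G=\alpha y_0y_3+\beta y_1y_2$, and for some $\mu\in\C$
\[
DG=(\alpha+\beta)y_1y_3+\beta y_2^2+\alpha y_0^3=\mu h .
\]
This gives $\alpha=-\mu/3$, $\beta=-\mu/2$ and $\alpha+\beta=\mu$. Hence
$\mu=0$ and $G=0$, a contradiction.
\end{proof}

\section{Final remarks}

Theorem~\ref{thm:main} and the list of generic potentials in \cite{P1} together
describe all integrable homogeneous cubic potentials with three degrees of
freedom. The generic list rests on the computer calculations of \cite{P1}, and
we have not re-derived it. Theorem~\ref{thm:main} uses neither these
calculations nor the residue relations and computer searches of \cite{P2}. The
integrable potentials it lists were already present in \cite{P2}, with type (IV)
verified for individual values of $\lambda$. What is new is that the list is
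complete and that every member of (IV) is integrable.

Theorem~4.3 of \cite{P2} names one family of integrable potentials as an
exception in the case of an isolated multiple isotropic Darboux point. This
does not conflict with Corollary~\ref{cor:simple}. Each of those potentials is
the product of $\vq^T\vq$ and an isotropic linear form. It is therefore
equivalent to (IV) with $\lambda=1$ and $f=0$, whose proper Darboux points are
not isolated.

For general $n$ and $k$, Corollary~\ref{cor:simple} shows that an integrable
potential is generic as soon as the projective hypersurface $V=0$ is smooth. So
the finiteness theorem for spectra \cite[Theorem~2.4]{P2} applies to all such
potentials, with no assumption on the multiplicities of Darboux points. The
classification for $k>3$ or $n>3$ is not settled here, and neither is
Conjecture~3.1 of \cite{P2} on axially symmetric potentials of arbitrary
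degree.

\appendix
\section{First integrals of the axially symmetric potentials}

The potentials (V) are the three-dimensional extensions of the integrable
H\'enon--Heiles potentials, and their integrability is known \cite{GDRH,P2}. We
give the first integrals in a form that is easy to check. Put
\[
p=p_x,\qquad \rho=2uv,\qquad \sigma=up_u+vp_v,\qquad \tau=2p_up_v .
\]
These functions and $x$ commute with the first integral $L=up_u-vp_v$, and
$L^2=\sigma^2-\rho\tau$. For $V=\frac13x^3+\lambda uvx$ they satisfy
\[
\dot x=p,\qquad \dot p=-x^2-\tfrac\lambda2\rho,\qquad \dot\rho=2\sigma,\qquad
\dot\sigma=\tau-\lambda x\rho,\qquad \dot\tau=-2\lambda x\sigma .
\]
Differentiation by these rules shows that the following are first integrals:
\begin{align*}
\lambda=\tfrac13:\quad I&=p\sigma-x\tau+\tfrac16x^2\rho+\tfrac1{24}\rho^2,\\
\lambda=2:\quad I&=p^2\tau+2p\sigma\bigl(x^2+\tfrac13\rho\bigr)
+\rho\bigl(x^2+\tfrac13\rho\bigr)^2+\tfrac43x(\rho\tau-\sigma^2),\\
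\lambda=\tfrac18:\quad I&=\tau^2+\tfrac1{12}\bigl(x\rho\tau+2x\sigma^2-p\rho\sigma\bigr)
-\tfrac1{192}x^2\rho^2-\tfrac1{1152}\rho^3 .
\end{align*}
The parts of $2H$, $L^2$ and $I$ of highest degree in the momenta are
$p^2+\tau$, $\sigma^2-\rho\tau$ and, respectively, $p\sigma-x\tau$, $p^2\tau$ or
$\tau^2$. In each case these three are independent. Hence $H$, $L$ and $I$ are
independent commuting first integrals.

\end{document}
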